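\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,a4wide,hyperref}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\def\id{{\rm Id}}
\def\tr{{\rm Tr}}
\def\Ent{{\rm Ent}}
\def\Var{{\rm Var}}
\def\cI{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Caffarelli's contraction theorem under a log-Sobolev inequality: the sharp logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the optimal transport map $T=\nabla\Phi$ from the standard Gaussian measure $\gamma$ to a log-concave measure $\mu$ on $\RR^n$ can be from Lipschitz, when $\mu$ satisfies a log-Sobolev inequality with constant $\sigma$. For every unit vector $u$ and $p\geq1$,
$$ \|\partial_{uu}\Phi\|_{L^p(\gamma)}\leq\sigma(2+\log p),
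\qquad \|\nabla T(x)\|_{op}\leq C\sigma\log(1+n+|x|^2). $$
Both logarithms are necessary, already in the plane. More generally, we bound $\nabla T$ by a Dudley-type integral of the transport-entropy profile of $\mu$. When this integral converges, $T$ is Lipschitz with a constant that does not depend on the dimension.

\medskip
The proof takes place in the Hessian metric $\nabla^2\Phi$. The curvature of this metric has no useful positive lower bound, but it controls the Euclidean Fisher information relative to $\mu$. This gives a second-order differential inequality for the entropy along the heat flow, and hence a dimension-free log-Sobolev inequality for the metric.
\end{abstract}

\section{Introduction}

A probability measure $\mu$ on $\RR^n$ is log-concave if it has a density $e^{-V}$ with $V:\RR^n\to\RR\cup\{+\infty\}$ convex. Let $\gamma$ be the standard Gaussian measure. By the theorem of Brenier \cite{Br} and McCann \cite{Mc}, there is a convex function $\Phi:\RR^n\to\RR$, unique up to an additive constant, such that $T=\nabla\Phi$ pushes $\gamma$ forward to $\mu$. We call $T$ the Brenier map of $\mu$.

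Caffarelli \cite{Ca} proved that $T$ is $\sigma$-Lipschitz whenever $\nabla^2V\geq\sigma^{-2}\id$. Any $\sigma$-Lipschitz image of $\gamma$ satisfies the log-Sobolev inequality
\begin{equation}
\Ent_\mu(f^2)\leq2\sigma^2\int|\nabla f|^2\,d\mu
\qquad\text{for all locally Lipschitz } f,
\label{lsi}
\end{equation}
where $\Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\cdot\log\int g\,d\mu$. Thus (\ref{lsi}) is necessary for Caffarelli's conclusion. It is also easy to check: by a recent theorem \cite{OAI}, conjectured by Bizeul \cite{Biz}, a centered log-concave measure with $\int e^{\theta\cdot y}d\mu(y)\leq e^{a^2|\theta|^2/2}$ for all $\theta$ satisfies (\ref{lsi}) with $\sigma\leq Ca$. Here and below $C,c>0$ are universal constants. The problem we address is how much of Caffarelli's theorem survives when uniform convexity is replaced by this necessary condition.

\medskip
On the real line the whole theorem survives, up to a universal constant; see Bobkov \cite{Bo}. In higher dimensions, Lipschitz bounds were obtained by Kolesnikov \cite{Ko1} for convex bodies and by Colombo, Figalli and Jhaveri \cite{CFJ} for compact perturbations of uniformly log-concave measures. Non-optimal Lipschitz maps were constructed by Kim and Milman \cite{KM} and by Mikulincer and Shenfeld \cite{MS}. The closest work that we know is that of Colombo and Fathi \cite{CF}. They showed that $T$ grows at most linearly when $\mu$ has Gaussian concentration. Under additional two-sided assumptions on $\nabla^2V$, they bounded $\nabla T(x)$ by a power of $n+|x|^2$. We show that the true growth is logarithmic, with no assumption on $\nabla^2V$ other than convexity.

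\begin{theorem}\label{thm1}
Let $\mu$ be a log-concave probability measure on $\RR^n$ satisfying (\ref{lsi}). Then its Brenier map $T=\nabla\Phi$ is locally Lipschitz. For every unit vector $u$ and $p\geq1$,
\begin{equation}
\|\partial_{uu}\Phi\|_{L^p(\gamma)}\leq\sigma(2+\log p),
\label{main1}
\end{equation}
and for almost every $x\in\RR^n$,
\begin{equation}
\|\nabla T(x)\|_{op}\leq C\sigma\log(1+n+|x|^2).
\label{main2}
\end{equation}
\end{theorem}

By Markov's inequality, (\ref{main1}) says that $\partial_{uu}\Phi/\sigma$ has doubly exponential tails, uniformly in the dimension. Neither logarithm can be removed, so Caffarelli's theorem does not extend to the class (\ref{lsi}).

\begin{theorem}\label{thm2}
There is a log-concave probability measure $\mu$ on $\RR^2$, which is a Lipschitz image of $\gamma$, whose Brenier map $T=\nabla\Phi$ satisfies
$$ \|\partial_{22}\Phi\|_{L^p(\gamma)}\geq c\log p,
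\qquad
\mathop{\rm ess\,sup}_{|x|\leq R}\|\nabla T(x)\|_{op}\geq c\log R
\qquad (p,R\geq2). $$
For $n=2m\geq4$, the Brenier map of $\mu^{\otimes m}$ satisfies $\int\|\nabla T\|_{op}\,d\gamma\geq c\log\log n$.
\end{theorem}

The logarithm is one value of a general integral. Write $D(\nu\|\mu)$ for the relative entropy and $W_2$ for the quadratic Wasserstein distance. We say that a bounded, non-increasing function $s:(0,\infty)\to(0,\infty)$ is a {\it profile} of $\mu$ if for every $p>0$,
\begin{equation}
D(\nu\|\mu)\leq p\quad\Longrightarrow\quad W_2(\nu,\mu)\leq s(p)\sqrt{2p}.
\label{profile}
\end{equation}
By the Otto--Villani theorem \cite{OV}, inequality (\ref{lsi}) implies that the constant $\sigma$ is a profile. Set
$$ s_0=\sup s,\qquad J(p)=s_0+\int_1^p\frac{s(r)}{r}\,dr\qquad(1\leq p\leq\infty). $$

\begin{theorem}\label{thm3}
Let $\mu$ be a log-concave probability measure on $\RR^n$ with profile $s$. Then its Brenier map is locally Lipschitz, and for every unit vector $u$, every $p\geq1$ and almost every $x$,
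$$ \|\partial_{uu}\Phi\|_{L^p(\gamma)}\leq CJ(p),\qquad\|\nabla T(x)\|_{op}\leq CJ(n+|x|^2). $$
In particular, if $J(\infty)<\infty$ then $T$ is $CJ(\infty)$-Lipschitz on $\RR^n$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mu$ be log-concave, and assume that $\int\exp((|y|/a)^\alpha)\,d\mu(y)\leq2$ for some $a>0$ and $\alpha>2$. Then the Brenier map of $\mu$ is Lipschitz with constant at most $Ca\,\alpha/(\alpha-2)$.
\end{corollary}

The measure of Theorem \ref{thm2} shows that the corollary fails at $\alpha=2$. Letting $\alpha\to\infty$ gives a dimension-free bound for compactly supported measures. We recall that this limiting case was announced by Gw\'o\'zd\'z \cite{Gw}, and we claim no novelty for it. We do not determine the worst-case order of $\int\|\nabla T\|_{op}\,d\gamma$ under (\ref{lsi}): our results place it between $\sigma\log\log n$ and $\sigma\log n$.

\medskip
The proofs use the Riemannian metric
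$$ H(x)=\nabla^2\Phi(x), $$
whose curvature was computed by Kolesnikov \cite{Ko2}. The differentiated Monge--Amp\`ere equation bounds the Dirichlet energy, in this metric, of the second derivatives of $\Phi$. A functional inequality for the metric then turns the energy bound into a moment bound. Chen and Klartag \cite{CK} used this scheme for moment measures, where the Brascamp--Lieb inequality supplies the functional inequality. For the Brenier map, our main technical step is to prove one.

\begin{theorem}\label{thm4}
Let $\mu$ be a log-concave probability measure satisfying (\ref{lsi}), and assume that it is regular in the sense of Section \ref{sec2}. Then every smooth $f\in L^2(\gamma)$ satisfies
$$ \Ent_\gamma(f^2)\leq2\sqrt2\,\sigma\int\langle H^{-1}\nabla f,\nabla f\rangle\,d\gamma. $$
\end{theorem}

Section \ref{sec2} collects the facts that we need about the metric $H$. Section \ref{sec3} contains the entropy computation, the proof of Theorem \ref{thm4}, and the estimates for regular measures. In Section \ref{sec4} we remove the regularity assumptions and construct the planar example. Throughout, $Z$ is a random vector with law $\gamma$, and
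$$ I(\nu\|\mu)=\int\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2d\nu $$
is the Euclidean relative Fisher information. In this notation, (\ref{lsi}) reads $I(\nu\|\mu)\geq2\sigma^{-2}D(\nu\|\mu)$.

\section{Background on the Hessian metric of the Brenier map}
\label{sec2}

We call $\mu$ {\it regular} if it is centered and has a density $e^{-V}$, where $V$ is smooth on $\RR^n$ and $0\leq\nabla^2V\leq b\,\id$ for some $b<\infty$. In Sections \ref{sec2} and \ref{sec3}, the measure $\mu$ is regular and satisfies (\ref{lsi}). The number $b$ will not enter the final estimates.

Under these assumptions $\Phi$ is smooth and $T$ is a diffeomorphism of $\RR^n$; see \cite{CEF}. Caffarelli's theorem applies to the map $T^{-1}$, whose source has potential with Hessian at most $b\,\id$ and whose target is $\gamma$. It gives
\begin{equation}
H\geq b^{-1/2}\,\id.
\label{lower}
\end{equation}
The Monge--Amp\`ere equation is
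\begin{equation}
\log\det H(x)=V(T(x))-|x|^2/2-(n/2)\log(2\pi).
\label{MA}
\end{equation}
We normalize $\Phi$ by $\EE\Phi(Z)=0$, and begin with a growth estimate of the type found in \cite{CF}.

\begin{lemma}\label{growth}
For all $v,x\in\RR^n$,
\begin{equation}
\EE\Phi(Z+v)\leq\sigma|v|^2/2,\qquad-n\sigma\leq\Phi(x)\leq\sigma|x|^2/2.
\label{gr}
\end{equation}
Moreover, $\EE\langle Z,T(Z)\rangle\leq n\sigma$ and $|T(x)|\leq3\sigma(|x|+\sqrt n)$.
\end{lemma}

\begin{proof}
The law $\nu_t$ of $T(Z+tv)$ satisfies $D(\nu_t\|\mu)=t^2|v|^2/2$. Since $\sigma$ is a profile of $\mu$ and $\mu$ is centered,
$$ \EE\langle T(Z+tv),v\rangle\leq|v|\,W_2(\nu_t,\mu)\leq\sigma t|v|^2. $$
Integrating over $t\in[0,1]$ gives the first inequality in (\ref{gr}). The upper bound on $\Phi$ then follows from Jensen's inequality.

By (\ref{lsi}), the covariance matrix of $\mu$ is at most $\sigma^2\id$. Hence $\EE Z_iT_i(Z)\leq\sigma$ for each $i$, and $\EE\langle Z,T(Z)\rangle\leq n\sigma$. Taking expectations in
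$$ \Phi(x)\geq\Phi(Z)+\langle T(Z),x-Z\rangle $$
gives the lower bound on $\Phi$. Finally, for a unit vector $u$ and $r=|x|+\sqrt n$, convexity and (\ref{gr}) give
$$ r\langle T(x),u\rangle\leq\Phi(x+ru)-\Phi(x)\leq3\sigma r^2. \qedhere $$
\end{proof}

Equip $\RR^n$ with the Riemannian metric $H$ and the measure $\gamma$. By (\ref{lower}), this weighted manifold is complete. Its Laplacian and carr\'e du champ are
$$ Lf=\tr(H^{-1}\nabla^2f)-\langle\nabla V(T),\nabla f\rangle,\qquad\Gamma(f,g)=\langle H^{-1}\nabla f,\nabla g\rangle. $$
We have $\int gLf\,d\gamma=-\int\Gamma(f,g)\,d\gamma$ when $f$ or $g$ is compactly supported. Write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$.

Kolesnikov's formula \cite[Corollary 4.2]{Ko2} states that the Bakry--\'Emery Ricci tensor is
$$ \tfrac12\id+\tfrac12H\,\nabla^2V(T)\,H+\tfrac14Q,
\qquad Q_{ij}=\tr\big(H^{-1}\partial_iH\,H^{-1}\partial_jH\big). $$
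See also \cite[Section 3]{Mi} for a short derivation in the case of moment measures. The last two summands are positive semi-definite, and the Riemannian gradient of $f$ is $H^{-1}\nabla f$. Bochner's formula therefore gives
\begin{equation}
\Gamma_2(f)\geq\tfrac12\,|H^{-1}\nabla f|^2.
\label{bochner}
\end{equation}
The norm on the right is the Euclidean one. Note that $H^{-1}\nabla f$ is also the Euclidean gradient of $f\circ T^{-1}$, evaluated at $T(x)$.

\medskip
By (\ref{lower}) and Lemma \ref{growth}, the second-order coefficients of $L$ are bounded and its drift grows at most linearly. The diffusion generated by $L$ is therefore non-explosive. Its transition semigroup $(P_t)$ is the heat semigroup of the weighted manifold, and is symmetric with respect to $\gamma$.

We use two standard consequences of completeness and non-negative curvature. The first is the Bakry--\'Emery bound $\Gamma(P_tf)\leq P_t\Gamma(f)$ for $f\in C_c^\infty(\RR^n)$; see \cite{BGL}. The second is Wang's log-Harnack inequality \cite{Wa}: for bounded measurable $g$,
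\begin{equation}
P_tg(x)\leq\log P_te^g(z)+\frac{d(x,z)^2}{4t},
\label{harnack}
\end{equation}
where $d$ is the Riemannian distance. Measuring the length of the Euclidean segment from $x$ to $z$ and using the Cauchy--Schwarz inequality gives, as in \cite{Ko2},
\begin{equation}
d(x,z)^2\leq\langle x-z,T(x)-T(z)\rangle.
\label{dist}
\end{equation}

\medskip
We do not know in advance that $H$ has any moments. For this reason we work, as Caffarelli does, with second differences. Fix $v\neq0$ and set
$$ h(x)=h_v(x)=\frac{\Phi(x+v)+\Phi(x-v)-2\Phi(x)}{|v|^2}. $$
This function is smooth and positive. By Lemma \ref{growth}, it grows at most linearly and
\begin{equation}
\int h\,d\gamma\leq\sigma.
\label{mean}
\end{equation}

\begin{lemma}\label{sub}
We have $Lh\geq-1$. Consequently, for $m\geq2$ and $t\geq0$,
\begin{equation}
(m-1)\int h^{m-2}\Gamma(h)\,d\gamma\leq\int h^{m-1}\,d\gamma
\qquad\text{and}\qquad h\leq t+P_th.
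\label{energy}
\end{equation}
\end{lemma}

\begin{proof}
Put $g(x)=\Phi(x+v)-\Phi(x)$. By the concavity of $\log\det$ and the convexity of $V$,
\begin{align*}
\tr(H^{-1}\nabla^2g)&\geq\log\det H(x+v)-\log\det H(x),\\
\langle\nabla V(T),\nabla g\rangle&\leq V(T(x+v))-V(T(x)).
\end{align*}
Subtracting and using (\ref{MA}), we get $Lg\geq-\langle x,v\rangle-|v|^2/2$. Adding the same inequality for $-v$ shows that $Lh\geq-1$. The two consequences are proved in Lemma \ref{app2} of the appendix.
\end{proof}

\section{The second derivative of the entropy}
\label{sec3}

Inequality (\ref{bochner}) compares $\Gamma_2$ with $\Gamma$ only if $H$ is bounded from above, which is what we are trying to prove. We will instead compare $\Gamma_2$ with the entropy.

Call a probability density $\rho$ with respect to $\gamma$ {\it admissible} if it is smooth, positive, and constant outside a compact set. For such $\rho$, put $\rho_t=P_t\rho$ and
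$$ D(t)=\int\rho_t\log\rho_t\,d\gamma,\qquad
\cI(t)=\int\frac{\Gamma(\rho_t)}{\rho_t}\,d\gamma,\qquad
\nu_t=T_\#(\rho_t\gamma). $$
Since $T$ is a bijection, $D(t)=D(\nu_t\|\mu)$.

\begin{lemma}\label{diss}
For $0\leq t_1\leq t_2$,
$$ D(t_1)-D(t_2)=\int_{t_1}^{t_2}\cI(t)\,dt,\qquad
\cI(t_1)-\cI(t_2)\geq\int_{t_1}^{t_2}I(\nu_t\|\mu)\,dt. $$
\end{lemma}

\begin{proof}
The function $\rho_t$ lies between two positive constants, and $\Gamma(\rho_t)$ is bounded by the Bakry--\'Emery bound. We have the standard pointwise identities (see \cite{BGL})
$$ (L-\partial_t)(\rho_t\log\rho_t)=\frac{\Gamma(\rho_t)}{\rho_t},\qquad
(L-\partial_t)\frac{\Gamma(\rho_t)}{\rho_t}=2\rho_t\,\Gamma_2(\log\rho_t). $$
Lemma \ref{app1} allows us to integrate both. The density of $\nu_t$ with respect to $\mu$ is $\rho_t\circ T^{-1}$, so (\ref{bochner}) gives
$$ 2\int\rho_t\,\Gamma_2(\log\rho_t)\,d\gamma\geq\int|H^{-1}\nabla\log\rho_t|^2\rho_t\,d\gamma=I(\nu_t\|\mu). \qedhere $$
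\end{proof}

Thus a Euclidean functional inequality for $\mu$ bounds the second derivative of the entropy from below. The next lemma integrates this bound once.

\begin{lemma}\label{ode}
Let $\Theta:[0,\infty)\to[0,\infty)$ be non-decreasing and positive on $(0,\infty)$. Assume that $I(\nu_t\|\mu)\geq\Theta(D(t))$ for all $t\geq0$. Then for all $t\geq0$,
$$ \cI(t)^2\geq2\int_0^{D(t)}\Theta(r)\,dr. $$
\end{lemma}

\begin{proof}
By Lemma \ref{diss}, the functions $D$ and $\cI$ are non-increasing, $D$ is Lipschitz, and almost everywhere
$$ D'=-\cI,\qquad\cI'\leq-\Theta(D). $$
The same lemma gives $\int_0^\infty\Theta(D(t))\,dt\leq\cI(0)<\infty$, so $D(t)\to0$ as $t\to\infty$. Since $\cI^2$ is non-negative and non-increasing,
$$ \cI(t)^2\geq\int_t^\infty(-2\cI\cI')\geq2\int_t^\infty\Theta(D)\,(-D')=2\int_0^{D(t)}\Theta(r)\,dr. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
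By (\ref{lsi}) we may take $\Theta(r)=2r/\sigma^2$. Lemma \ref{ode} at $t=0$ then gives
$$ \int\rho\log\rho\,d\gamma\leq\frac{\sigma}{\sqrt2}\int\frac{\Gamma(\rho)}{\rho}\,d\gamma $$
for every admissible $\rho$. For $f\in C_c^\infty(\RR^n)$, apply this with $\rho$ proportional to $f^2+\eps$. Use $\Gamma(f^2)/(f^2+\eps)\leq4\Gamma(f)$ and let $\eps\to0$. This proves the theorem for compactly supported $f$. The general case follows from Lemma \ref{app3}.
\end{proof}

\begin{lemma}\label{moments}
For every $p\geq1$, we have $\|h\|_{L^p(\gamma)}\leq\sigma(2+\log p)$.
\end{lemma}

\begin{proof}
Write $N(m)=\|h\|_{L^m(\gamma)}$, which is finite since $h$ grows at most linearly. Theorem \ref{thm4} implies, by the usual linearization, the Poincar\'e inequality $\Var_\gamma(f)\leq\sqrt2\sigma\int\Gamma(f)\,d\gamma$. Together with (\ref{mean}) and the case $m=2$ of (\ref{energy}), it gives
$$ N(2)^2\leq\sigma^2+\sqrt2\,\sigma\int h\,d\gamma\leq4\sigma^2. $$
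This settles the case $p\leq2$.

For $m\geq2$, apply Theorem \ref{thm4} to $h^{m/2}$ and use (\ref{energy}) and H\"older's inequality:
$$ \Ent_\gamma(h^m)\leq\frac{\sigma m^2}{\sqrt2}\int h^{m-2}\Gamma(h)\,d\gamma
\leq\frac{\sigma m^2}{\sqrt2\,(m-1)}\,N(m)^{m-1}. $$
Therefore
$$ N'(m)=\frac{\Ent_\gamma(h^m)}{m^2N(m)^{m-1}}\leq\frac{\sigma}{m-1}, $$
and $N(p)\leq2\sigma+\sigma\log(p-1)$ for $p\geq2$.
\end{proof}

For the rest of this section, $\mu$ is a regular measure with profile $s$. The HWI inequality of Otto and Villani \cite{OV} states that $D(\nu\|\mu)\leq W_2(\nu,\mu)\sqrt{I(\nu\|\mu)}$ when $\mu$ is log-concave. By (\ref{profile}),
\begin{equation}
I(\nu\|\mu)\geq\frac{r}{2s(r)^2},\qquad\text{where } r=D(\nu\|\mu)>0.
\label{hwi}
\end{equation}
In particular (\ref{lsi}) holds with $\sigma=2s_0$, and we use the preceding results with this value of $\sigma$.

The next proof explains the integral $J$. Along the heat flow, the mean of $h$ drops at a rate of at most one, and $J$ bounds the time needed to reach bounded entropy.

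\begin{lemma}\label{entropyform}
There is a universal constant $C_0$ such that every probability measure $\eta$ with $D(\eta\|\gamma)\leq r<\infty$ satisfies
$$ \int h\,d\eta\leq C_0\,J(1+r). $$
\end{lemma}

\begin{proof}
Assume first that $\eta=\rho\gamma$ with $\rho$ admissible. By (\ref{hwi}), Lemma \ref{ode} applies with $\Theta(q)=q/(2s(q)^2)$. Whenever $D=D(t)>0$, we get
$$ \cI(t)^2\geq\int_{D/2}^{D}\frac{q}{s(q)^2}\,dq\geq\frac{D^2}{4s(D/2)^2}. $$
That is, $-D'\geq D/(2s(D/2))$ almost everywhere on $\{D>0\}$. Let $\tau$ be the first time at which $D(\tau)\leq2$. Either $\tau=0$, or
$$ \tau\leq\int_2^{D(0)}\frac{2s(q/2)}{q}\,dq=2\int_1^{D(0)/2}\frac{s(q)}{q}\,dq. $$
In both cases $\tau\leq2J(1+r)$. By (\ref{energy}) and the symmetry of $P_\tau$,
$$ \int h\rho\,d\gamma\leq\tau+\int h\rho_\tau\,d\gamma. $$
Lemma \ref{moments} gives $\|h\|_{L^m(\gamma)}\leq2\sigma m$ for integers $m\geq1$. Expanding the exponential, we find that $\int e^{h/\lambda}d\gamma\leq2$ for $\lambda=4e\sigma$. The variational formula for the entropy now yields
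$$ \int h\rho_\tau\,d\gamma\leq\lambda\,(D(\tau)+\log2)\leq Cs_0. $$
This proves the lemma for admissible densities.

By truncation and mollification, any density of finite entropy is an almost everywhere limit of admissible densities whose entropies converge to its entropy. Since $h\geq0$ and $J$ is continuous, Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{final}
For $p\geq1$ and $x\in\RR^n$,
$$ \|h\|_{L^p(\gamma)}\leq CJ(p),\qquad h(x)\leq CJ(n+|x|^2). $$
\end{lemma}

\begin{proof}
For $r>0$, the set $A=\{h>C_0J(1+r)\}$ has Gaussian measure at most $e^{-r}$. Otherwise, $\gamma$ conditioned on $A$ would violate Lemma \ref{entropyform}. Hence $h$ is stochastically dominated by $C_0J(1+E)$, where $E$ is a standard exponential variable. We have
$$ J(1+E)\leq J(p)+s_0(1+E)/p,\qquad\|1+E\|_p\leq2p. $$
Thus $\|h\|_{L^p(\gamma)}\leq3C_0J(p)$.

For the pointwise bound, let $\eta$ be the law at time $\sigma$ of the diffusion started at $x$. Integrate (\ref{harnack}) with respect to $d\gamma(z)$ and use Jensen's inequality. For bounded $g$, this gives
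$$ \int g\,d\eta\leq\log\int e^g\,d\gamma+\frac{\EE\,d(x,Z)^2}{4\sigma}. $$
Taking the supremum over $g$ shows that $D(\eta\|\gamma)\leq\EE\,d(x,Z)^2/(4\sigma)$.

Both $Z$ and $T(Z)$ are centered, and $\langle x,T(x)\rangle\leq\Phi(2x)-\Phi(x)$. By (\ref{dist}) and Lemma \ref{growth},
$$ \EE\,d(x,Z)^2\leq\langle x,T(x)\rangle+\EE\langle Z,T(Z)\rangle\leq2\sigma(n+|x|^2). $$
Hence $D(\eta\|\gamma)\leq(n+|x|^2)/2$. By (\ref{energy}) and Lemma \ref{entropyform},
$$ h(x)\leq\sigma+\int h\,d\eta\leq\sigma+C_0J\big(2(n+|x|^2)\big)\leq CJ(n+|x|^2), $$
where we used $J(2q)\leq J(q)+s_0\leq2J(q)$.
\end{proof}

\section{Proofs of the main results}
\label{sec4}

It remains to pass from regular measures to general ones, and from second differences to second derivatives.

\begin{proof}[Proof of Theorem \ref{thm3}]
Translating $\mu$ adds a linear function to $\Phi$, so we may assume that $\mu$ is centered. Let $Y\sim\mu$ be independent of $Z$, and let $\mu_\eps$ be the law of $Y+\eps Z$. This measure is regular, with $b=\eps^{-2}$.

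We claim that $s+\eps$ is a profile of $\mu_\eps$. Suppose that $D(\nu\|\mu_\eps)\leq p$. Let $(Y',Z')$ have density $(d\nu/d\mu_\eps)(y+\eps z)$ with respect to $\mu\otimes\gamma$, so that $Y'+\eps Z'\sim\nu$. By the chain rule for entropy, the law of $Y'$ has entropy at most $p$ relative to $\mu$. Likewise, the conditional law of $Z'$ given $Y'$ has mean entropy at most $p$ relative to $\gamma$.

Couple $Y'$ optimally with $Y\sim\mu$. Conditionally on $Y'$, and independently of $Y$, couple $Z'$ optimally with $Z\sim\gamma$. Then $Z$ is independent of $Y$. By (\ref{profile}) and Talagrand's Gaussian transport inequality \cite{Ta},
$$ W_2(\nu,\mu_\eps)\leq\|Y'-Y\|_2+\eps\|Z'-Z\|_2\leq(s(p)+\eps)\sqrt{2p}. $$
This proves the claim.

By (\ref{gr}), the normalized potentials $\Phi_\eps$ of $\mu_\eps$ are locally uniformly bounded. Along a sequence $\eps\to0$ they converge locally uniformly to a convex function, and their gradients converge almost everywhere. The limiting gradient pushes $\gamma$ forward to $\mu$, so the limit is $\Phi$, up to a constant. Lemma \ref{final} and Fatou's lemma show that the second differences of $\Phi$ satisfy
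$$ \|h_v\|_{L^p(\gamma)}\leq CJ(p),\qquad0\leq h_v(x)\leq CJ(n+|x|^2) $$
for all $v\neq0$.

The second bound shows that the Hessians of the mollifications of $\Phi$ are locally uniformly bounded. Hence $T$ is locally Lipschitz. At every point where $T$ is differentiable, $h_{\delta u}\to\partial_{uu}\Phi$ as $\delta\to0$ for all unit vectors $u$. The pointwise estimate follows, and the $L^p$ estimate follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The constant $\sigma$ is a profile of $\mu$, with $J(p)=\sigma(1+\log p)$. Theorem \ref{thm3} gives the local Lipschitz property and (\ref{main2}). By tensorization, $\mu_\eps$ satisfies (\ref{lsi}) with constant $\sqrt{\sigma^2+\eps^2}$. Applying Lemma \ref{moments} to $\mu_\eps$ and passing to the same two limits proves (\ref{main1}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Bobkov \cite{Bo} proved that a log-concave measure satisfies (\ref{lsi}) with $\sigma$ at most a universal multiple of the $\psi_2$-norm of $|y|$. In our case this norm is at most $Ca$.

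Next, if $D(\nu\|\mu)\leq p$, then the variational formula for the entropy gives $\int(|y|/a)^\alpha d\nu\leq p+\log2$. The same bound holds for $\mu$, and hence $W_2(\nu,\mu)\leq2a(p+1)^{1/\alpha}$. It follows that
$$ s(p)=C'a\min\{1,p^{1/\alpha-1/2}\} $$
is a profile of $\mu$, for a universal constant $C'$. For this profile, $J(\infty)=C'a\,(1+2\alpha/(\alpha-2))$, and Theorem \ref{thm3} applies.
\end{proof}

We turn to the example. Its potential is comparable to $|y|^2$, but inside a sector it does not depend on the second coordinate.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mu$ have density proportional to $e^{-U}$, where
$$ U(y)=\tfrac12y_1^2+\tfrac12(y_2-y_1)_+^2+\tfrac12(-y_2-y_1)_+^2. $$
The function $U$ is convex and of class $C^{1,1}$, with $\nabla^2U\leq3\,\id$. It equals $y_1^2/2$ in the sector $\{y_1\geq|y_2|\}$.

In polar coordinates, $U=r^2q(\theta)^2/2$ with $q$ positive and of class $C^1$. Let $\vartheta$ be an increasing diffeomorphism of the circle that pushes the uniform measure to the probability measure with density proportional to $q^{-2}$. The map
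$$ (r,\phi)\longmapsto\big(r/q(\vartheta(\phi)),\,\vartheta(\phi)\big) $$
pushes $\gamma$ to $\mu$. It is $1$-homogeneous and $C^1$ on the unit circle, hence Lipschitz. Thus $\mu$ satisfies (\ref{lsi}) with a numerical constant.

Let $T=\nabla\Phi$ be the Brenier map. Theorem \ref{thm1}, together with Caffarelli's theorem for $T^{-1}$, shows that almost everywhere
\begin{equation}
3^{-1/2}\,\id\leq\nabla^2\Phi(x)\leq C\log(3+|x|^2)\,\id.
\label{two}
\end{equation}
In particular $T$ is locally bi-Lipschitz, and the Monge--Amp\`ere equation holds almost everywhere. Let $R$ be large. By (\ref{two}) and continuity,
\begin{equation}
\big|U(T(x))-|x|^2/2\big|\leq C\log\log R\qquad\text{for all } |x|\leq3R.
\label{eikonal}
\end{equation}

By symmetry and uniqueness, $\Phi$ is even in $x_2$, so $T_2(t,0)=0$. Put $\beta=R^{1/4}$, and let $\sqrt R\leq t\leq2R$ and $0\leq r\leq\beta$. By (\ref{two}),
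$$ T_1(t,r)\geq T_1(0,0)+t/\sqrt3-C\beta\log R\geq t/2,\qquad|T_2(t,r)|\leq C\beta\log R\leq t/2. $$
Thus $T(t,r)$ lies in the sector, and (\ref{eikonal}) becomes
$$ T_1(t,r)^2=t^2+r^2+O(\log\log R). $$
For large $R$, it follows that $T_1(t,r)\leq2t$ and $T_1(t,\beta)^2-T_1(t,0)^2\geq\beta^2/2$. Therefore
$$ \frac{d}{dt}\big[\Phi(t,\beta)-\Phi(t,0)\big]=T_1(t,\beta)-T_1(t,0)\geq\frac{\beta^2}{8t}. $$
The expression in brackets is non-negative at $t=\sqrt R$, because $\Phi$ is convex and even in $x_2$. Integrating from $\sqrt R$, we find that for almost every $t\in[R,2R]$,
$$ \beta\int_0^\beta\partial_{22}\Phi(t,r)\,dr\geq\Phi(t,\beta)-\Phi(t,0)\geq\frac{\beta^2}{16}\log R. $$
Hence the average of $\partial_{22}\Phi$ over the rectangle $[R,2R]\times[0,\beta]$ is at least $(\log R)/16$.

By the upper bound in (\ref{two}), $\partial_{22}\Phi\geq(\log R)/32$ on a fixed positive proportion of this rectangle. The rectangle has area at least one and lies in the disc of radius $3R$. This proves the bound on the essential supremum. It also shows that for large $R$,
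\begin{equation}
\gamma\Big(\partial_{22}\Phi\geq\frac{\log R}{32}\Big)\geq e^{-5R^2}.
\label{tail}
\end{equation}
Taking $R=\sqrt p$ gives $\|\partial_{22}\Phi\|_{L^p(\gamma)}\geq c\log p$.

Finally, the Brenier map of $\mu^{\otimes m}$ acts by $T$ on each pair of coordinates. Choose $R$ with $5R^2=\log m$. By independence, the event in (\ref{tail}) occurs for at least one pair with probability at least $1-1/e$. This gives the last assertion. In all three statements, bounded values of $R$, $p$ and $n$ are covered by the lower bound in (\ref{two}), after decreasing $c$.
\end{proof}

\appendix
\section{Justifying the integrations with cutoff functions}

We keep the assumptions of Section \ref{sec2}. Fix a smooth, radially non-increasing function $\chi:\RR^n\to[0,1]$ that equals one on the unit ball and vanishes outside the ball of radius two. Put $\chi_R(x)=\chi(x/R)$. Since $H^{-1}$ is bounded and the drift of $L$ grows at most linearly, there is a constant $A$, depending on $\mu$, such that
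\begin{equation}
\Gamma(\chi_R)\leq A/R^2,\qquad|L\chi_R|\leq A\,\mathbf 1_{\{|x|\geq R\}}\qquad(R\geq1).
\label{cut}
\end{equation}

\begin{lemma}\label{app1}
Let $w$ be smooth and bounded on $[t_1,t_2]\times\RR^n$, and assume that $F=(L-\partial_t)w\geq0$. Then
$$ \int w(t_1,\cdot)\,d\gamma-\int w(t_2,\cdot)\,d\gamma=\int_{t_1}^{t_2}\!\!\int F\,d\gamma\,dt. $$
\end{lemma}

\begin{proof}
Integration by parts gives
$$ \int\chi_R\,\big(w(t_1,\cdot)-w(t_2,\cdot)\big)\,d\gamma=\int_{t_1}^{t_2}\!\!\int\big(\chi_RF-wL\chi_R\big)\,d\gamma\,dt. $$
Let $R\to\infty$. The term containing $L\chi_R$ tends to zero by (\ref{cut}). The term containing $F$ converges by monotone convergence.
\end{proof}

\begin{lemma}\label{app2}
Let $h$ be smooth and positive, with at most linear growth, and assume that $Lh\geq-1$. Then both inequalities in (\ref{energy}) hold.
\end{lemma}

\begin{proof}
By the chain rule, $m(m-1)h^{m-2}\Gamma(h)\leq L(h^m)+mh^{m-1}$. Hence
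$$ m(m-1)\int\chi_Rh^{m-2}\Gamma(h)\,d\gamma\leq\int h^mL\chi_R\,d\gamma+m\int h^{m-1}\,d\gamma. $$
The first term on the right tends to zero by (\ref{cut}), since $h^m\in L^1(\gamma)$. This proves the first inequality.

For the second, let $(X_t)$ be the diffusion started at $x$. By It\^o's formula, $h(X_t)+t$ is a local submartingale. The coefficients of the diffusion grow at most linearly, so $\sup_{r\leq t}|X_r|$ is integrable. The same is then true of $\sup_{r\leq t}h(X_r)$. Thus $h(X_t)+t$ is a submartingale, and $h(x)\leq t+P_th(x)$.
\end{proof}

\begin{lemma}\label{app3}
If $\Ent_\gamma(f^2)\leq K\int\Gamma(f)\,d\gamma$ for all $f\in C_c^\infty(\RR^n)$, then the same holds for all smooth $f\in L^2(\gamma)$.
\end{lemma}

\begin{proof}
By (\ref{cut}),
$$ \|\Gamma(\chi_Rf)^{1/2}\|_{L^2(\gamma)}\leq\|\Gamma(f)^{1/2}\|_{L^2(\gamma)}+\frac{\sqrt A}{R}\,\|f\|_{L^2(\gamma)}. $$
Apply the hypothesis to $\chi_Rf$ and let $R\to\infty$. Since $t\log t$ is bounded from below, Fatou's lemma applies to the entropy.
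\end{proof}

\end{document}
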